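\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\vac}{{\bf 1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

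\begin{center}
{\Large\bf Quantum vertex algebra structures on vacuum modules\\[2pt]
for quantum affine algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We establish a state-field correspondence for quantum affine algebras. For every simple Lie algebra $\g$ and every integer level, we attach a vertex operator to each vector in Lusztig's $\Z[q,q^{-1}]$-form of the vacuum module of $U_q(\hat\g)$. These operators have finite operator product expansions and satisfy a Jacobi identity braided by a unitary quantum Yang--Baxter operator. At $q=1$ they are exactly the vertex operators of the affine vertex algebra. At every nonzero value of $q$ in a field $\F$ of characteristic zero, roots of unity included, they form a quantum vertex $\F((t))$-algebra in the sense of Li. We also obtain such a structure, over $\Q[q,q^{-1}]$, on each integrable vacuum module, and in particular on the basic representation. Thus the problem of Frenkel and Jing is answered by a single flat family, carried by the representation itself.
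\end{abstract}

\section{Introduction}

The vacuum module $V_{\hat\g}(\ell,0)$ of an affine Lie algebra is a vertex algebra \cite{fz}: each vector is created from the vacuum by a field, these fields close under operator products, and they act on all restricted modules of level $\ell$. After constructing the basic representations of quantum affine algebras by vertex operators, Frenkel and Jing \cite{fj} asked for a $q$-analog of this theory.

Two kinds of answer have been given. In the first, the deformation parameter is formal. Etingof and Kazhdan \cite{ek} deformed the affine vertex algebras of type $A$ over $\C[[\hbar]]$. By means of Li's $\phi$-coordinated modules \cite{li-phi}, such deformations were related to $U_\hbar(\hat\g)$ by Ko\v zi\'c \cite{kozic} and, in all types, by Kong \cite{kong1,kong3}. In the second, $q$ is a number. E.~Frenkel and Reshetikhin \cite{fr} proposed deformed chiral algebras, in which the space of fields is distinguished from the space of states. Li \cite{li} introduced quantum vertex $\F((t))$-algebras and showed that the Drinfeld currents on a restricted module generate a weak one. Recently Kong \cite{kong2} constructed quantum vertex algebras at roots of unity, and observed that they differ greatly from affine vertex algebras. As far as we know, no numerical construction has been shown to deform the affine vertex algebra, and no construction of either kind has been placed on the vacuum module of $U_q(\hat\g)$.

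In this paper we do both. Let $W$ be Lusztig's form, over $A=\Z[q,q^{-1}]$, of the vacuum module of level $\ell\in\Z$. We construct an $A$-linear map
$$Y(\cdot,z):W\to\Hom(W,W((z))),\qquad Y(v,z)\vac\in v+zW[[z]],$$
and a unitary quantum Yang--Baxter operator $\cS(z_1,z_2)$ on $W$ with the following property. Let $u,v\in W$, and let $f(z,t)$ be a polynomial divided by factors $z-q^nt$. Then there is $u[f]v\in W[t]$ such that
\begin{equation}\label{ejacobi}
\Res_z\Big(\iota_{z,t}(f)Y(u,z)Y(v,t)-\sum_k\iota_{t,z}(fh_k)Y(v_k,t)Y(u_k,z)\Big)=Y(u[f]v,t),
\end{equation}
where $\cS(t,z)(v\otimes u)=\sum_kv_k\otimes u_k\otimes h_k$. All sums are finite and all coefficients lie in $A$, so $q$ may be given any invertible value in any commutative ring. We call such a structure a $q$-vertex algebra.

Our main result, Theorem \ref{tmain}, asserts in addition that $Y$ reduces at $q=1$ to the vertex operator map of $V_{\hat\g}(\ell,0)$, and that every positive energy module of level $\ell$, at any value of $q$, is a $W$-module. Over a field $\F$ of characteristic zero, $\F((t))\otimes W$ is a quantum vertex $\F((t))$-algebra, and not merely a weak one, for every $q\in\F^\times$ (Corollary \ref{cmain}). Theorem \ref{tint} gives the corresponding deformation of $L_{\hat\g}(\ell,0)$ on the integrable vacuum module.

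The idea is as follows. A composite field at the point $t$ is built from currents placed at the points $q^nt$. For generic $q$ there are infinitely many independent fields $E_i(q^nt)$ which create the same vector, so fields appear to outnumber states. However, the points $q^nt$ collide both when $t=0$ and when $q=1$, and divided differences of fields survive both collisions. The key step, Theorem \ref{tfree}, shows that the composite fields which carry the vacuum into $W[[t]]$ form a free $A[t]$-module $\cV$ with $\cV/t\cV\simeq W$. The module $\cV$ is canonical, and $Y$ is a trivialization of it. In particular, Li's variable $t$ extends across the origin, where the fiber of the algebra is the vacuum module.

Several ingredients come from earlier work. Poles on shifted diagonals appear in \cite{fr,gk}, and our integral $\oint$ is a form of the residue map used in \cite{liu}. The picture of colliding points is that of \cite{bd}. Dressing a Drinfeld current by half of a Cartan current, and adjoining a Heisenberg field, are as in \cite{kong1,kong2}. The braiding is of the bicharacter type studied by Borcherds \cite{bor}, and the use of Hall--Littlewood polynomials goes back to Jing \cite{jing}. Our notion is not the nonlocal $q$-vertex algebra of \cite{kozic2}. Our algebra also differs from the algebra $\C((x))\langle U_W\rangle$ of \cite{li}, whose non-degeneracy we do not discuss. We treat only integer levels and integral weights, and we do not classify all $W$-modules.

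The paper is arranged as follows. Section 2 defines $q$-vertex algebras and relates them to quantum vertex $\F((t))$-algebras. Section 3 concerns integral forms of quantum affine algebras. In Section 4 we prove the state-field correspondence. In Section 5 we construct the braiding and prove the main theorem. Section 6 treats integrable vacuum modules. Two technical lemmas are placed in the Appendix.

\section{$q$-vertex algebras and quantum vertex $\F((t))$-algebras}

In this section we define $q$-vertex algebras over a ring, and we show that over a field they give quantum vertex $\F((t))$-algebras.

Set $A=\Z[q,q^{-1}]$, $\K=\Q(q)$ and $\Gamma=\{q^n\mid n\in\Z\}$. Let $R$ be a commutative $A$-algebra, and write $M_R=R\otimes_AM$ for an $A$-module $M$. A {\em $q$-polynomial} in $z_1,\dots,z_n$ is a product of factors $z_a-\gamma z_b$ with $a\ne b$ and $\gamma\in\Gamma$. Let $\cO_R(z_1,\dots,z_n)$ be the localization of $R[z_1,\dots,z_n]$ at the $q$-polynomials. Expansion in $R((z_1))\cdots((z_n))$ is denoted by $\iota_{z_1,\dots,z_n}$.

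A formal series of operators on an $R$-module $M$ is {\em regular} if it lies in $\Hom(M,M((z_1,\dots,z_n)))$. It is {\em $q$-rational} if its product with some $q$-polynomial is regular. A $q$-rational series defines an element of the localization of the space of regular series, and $\sim$ denotes equality in this localization.

Let $\Xi\in M((z,y_1,\dots,y_k))$ and let $p$ be a product of $d$ factors $z-\gamma y_j$. Set
\begin{equation}\label{eoint}
\oint\frac{\Xi}{p}\,dz=\Res_z\big(\iota_\infty(1/p)-\iota_0(1/p)\big)\Xi,
\end{equation}
where $\iota_\infty$ and $\iota_0$ are the expansions at $z=\infty$ and $z=0$. For $\Xi=z^m$ this is a homogeneous Laurent polynomial in the $y_j$ of degree $m-d+1$, and it is a polynomial if $m\ge0$. Hence (\ref{eoint}) lies in $M((y_1,\dots,y_k))$. It depends only on the fraction $\Xi/p$, so it applies to $q$-rational series, and it commutes with change of $R$. Over $\K$ it is the sum of the residues at the zeros of $p$.

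\begin{de}\label{dqva}
A {\em $q$-vertex algebra} over $R$ is a free $R$-module $W$ with a vector $\vac$ and $R$-linear maps
$$Y(\cdot,z):W\to\Hom(W,W((z))),\qquad \cS(z_1,z_2):W\otimes W\to W\otimes W\otimes\cO_R(z_1,z_2),$$
satisfying the conditions below. Both maps are extended to $W[t]$, with $t$ acting as the corresponding variable.

(V1) $Y(\vac,z)=1$, and $Y(v,z)\vac\in v+zW[[z]]$ for $v\in W$.

(V2) All products $Y(u,z_1)Y(v,z_2)$ are $q$-rational. If $\cS(z_1,z_2)(u\otimes v)=\sum u_k\otimes v_k\otimes h_k$, then
$$Y(v,z_2)Y(u,z_1)\sim\sum h_kY(u_k,z_1)Y(v_k,z_2).$$

(V3) For $u,v\in W$ and $f\in\cO_R(z,t)$ there is $u[f]v\in W[t]$ such that
$$\oint f(z,t)Y(u,z)Y(v,t)\,dz=Y(u[f]v,t).$$

(V4) $\cS$ fixes each $\vac\otimes v$, it is unitary, and it satisfies the quantum Yang--Baxter equation. Furthermore, if $\cS_{23}(t,y)\cS_{13}(z,y)(u\otimes v\otimes w)=\sum u_k\otimes v_k\otimes w_k\otimes h_k$, then
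$$\cS(t,y)(u[f]v\otimes w)=\sum u_k[fh_k]v_k\otimes w_k.$$

A {\em $W$-module} is an $R$-module $M$ with a linear map $Y_M:W\to\Hom(M,M((z)))$ such that $Y_M(\vac,z)=1$, and such that (V2) and (V3) hold for $Y_M$ with the same $\cS$ and the same $u[f]v$.
\end{de}

In (V4), each $z-\gamma y$ is invertible in $\cO_R(t,y)[z]$ modulo any $q$-polynomial $p(z,t)$. We replace $h_k$ by a polynomial in $z$ congruent to it modulo a $p$ for which $pfY(u_k,z)Y(v_k,t)$ is regular. By (V1), $Y$ is injective on $W[t]$, so $u[f]v$ is unique. In view of (\ref{eoint}), axioms (V2) and (V3) give (\ref{ejacobi}). All the axioms are preserved by change of $R$. An ordinary vertex algebra is an example with $q=1$, $\cS=1$ and $u[(z-t)^n]v=u_nv$.

\begin{prop}\label{pli}
Let $W$ be a $q$-vertex algebra over a field $\F$ of characteristic zero. Then $\F((t))\otimes W$, equipped with $\cS$, is a quantum vertex $\F((t))$-algebra in the sense of \cite[Definition 3.1]{li}. Every $W$-module is a quasi module of type zero for it.
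\end{prop}

\begin{proof}
We extend $Y$ and $\cS$ to $V=\F((t))\otimes W$ as above, reading the identities for $\cS$ in the balanced tensor products of \cite[Definition 3.2]{li}. By (V1), $Y$ identifies $V$ with a space of fields on $W$. By (V2), this space is quasi $\cS(x_1,x_2)$-local. If $p(z,t)Y(u,z)Y(v,t)$ is regular, the product $Y_{\mathcal E}$ of \cite[Section 4]{li} is given by
\begin{equation}\label{eye}
p(t+x,t)Y_{\mathcal E}(u,x)v=\sum_{n\ge0}x^n\,u\big[p/(z-t)^{n+1}\big]v.
\end{equation}
Thus $V$ is closed under $Y_{\mathcal E}$, and by \cite[Theorem 4.8]{li} it is a weak quantum vertex $\F((t))$-algebra. By \cite[Proposition 4.7]{li}, (V2) gives the required locality in $V$.

In (V4) take $f=p/(z-t)^{n+1}$, with $p$ serving for all the pairs involved. Multiplying by $x^n$, summing, and cancelling $p(t+x,t)$, we get
$$\cS(x_1,x_2)(Y_{\mathcal E}(x)\otimes1)=(Y_{\mathcal E}(x)\otimes1)\cS_{23}(x_1,x_2)\cS_{13}(x_1+x,x_2).$$
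On $u\otimes\vac\otimes w$, the coefficient of $x$ is the first derivative axiom for $\cS$. The second follows by unitarity. Finally, for a module $M$, (\ref{eye}) shows that $Y_M$ preserves $Y_{\mathcal E}$, so the last assertion follows from \cite[Theorem 4.8]{li} applied to $M$.
\end{proof}

\section{Quantum affine algebras and their integral forms}

In this section we fix a presentation of the quantum affine algebra and we obtain a convenient basis of its vacuum module.

Let $\g$ be a finite-dimensional simple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. Let $d_i$ be the relatively prime positive integers for which $b_{ij}=d_ia_{ij}=(\alpha_i,\alpha_j)$ is symmetric. Set $q_i=q^{d_i}$ and $r=\max d_i$. Fix $\ell\in\Z$. Let $U$ be the algebra $U_q(\hat\g)$ over $\K$, without degree operator, with its central element specialized to $C=q^{r\ell}$. Set $c=C^2$. In terms of the Drinfeld generators $x^\pm_{i,n},h_{i,n},K_i$ of \cite{beck1}, put $E_{i,n}=x^+_{i,n}$, $F_{i,n}=C^{-n}x^-_{i,n}$, and
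$$H_{i,-n}=nC^{n/2}h_{i,-n}/[n]_i,\qquad H_{i,n}=nC^{-3n/2}h_{i,n}/[n]_i\qquad(n>0).$$

A {\em positive energy module} is a weight module of type one with integral weights, graded by $\N$ so that modes of index $n$ have degree $-n$. On such a module, $H_{i,0}$ denotes the action of the coroot $\alpha_i^\vee$. Formal variables have degree $-1$. Write $X_i(z)=\sum_{n\in\Z}X_{i,n}z^{-n-1}$ for $X=E,F,H$, and set
\begin{gather*}
P_i(z)=\sum_{n\ge0}P_{i,n}z^n=\exp\Big(\sum_{n>0}H_{i,-n}\frac{z^n}{n}\Big),\qquad
Q_i(z)=z^{H_{i,0}}\exp\Big(-\sum_{n>0}H_{i,n}\frac{z^{-n}}{n}\Big),\\
\Phi_i(z)=K_i^{-1}P_i(q_i^{-1}z)P_i(q_iz)^{-1},\qquad
\Psi_i(z)=K_i^{-1}Q_i(q_iz)Q_i(q_i^{-1}z)^{-1}.
\end{gather*}
Set also $\kappa_{ij}(n)=[na_{ij}]_i/[n]_i$, $g_{ij}(x)=(q^{b_{ij}}x-1)/(x-q^{b_{ij}})$, and
$$\theta_{ij}(x)=\exp\Big(-\sum_{n>0}\kappa_{ij}(n)\frac{x^n}{n}\Big),\qquad
\eta_{ij}(x)=\exp\Big(-\sum_{n>0}\kappa_{ij}(n)\frac{1-c^{-n}}{q_j^n-q_j^{-n}}\frac{x^n}{n}\Big).$$
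As $\ell$ is an integer, $\theta_{ij}$ and $\eta_{ij}=\eta_{ji}$ are finite products of factors $(1-\gamma x)^{\pm1}$ with $\gamma\in\Gamma$. The $P_i$ commute with one another, and so do the $Q_i$. Apart from the weight and Serre relations, the remaining relations read
\begin{gather}
\begin{aligned}
P_i(y)E_j(z)&=\theta_{ij}(y/z)^{-1}E_j(z)P_i(y),& Q_i(y)E_j(z)&=y^{a_{ij}}\theta_{ij}(z/cy)E_j(z)Q_i(y),\\
P_i(y)F_j(z)&=\theta_{ij}(y/z)F_j(z)P_i(y),& Q_i(y)F_j(z)&=y^{-a_{ij}}\theta_{ij}(z/y)^{-1}F_j(z)Q_i(y),\\
Q_i(y)P_j(z)&=\eta_{ij}(z/y)P_j(z)Q_i(y),
\end{aligned}\label{ecartan}\\
\begin{aligned}
(z-q^{b_{ij}}y)E_i(z)E_j(y)&=(q^{b_{ij}}z-y)E_j(y)E_i(z),\\
(z-q^{-b_{ij}}y)F_i(z)F_j(y)&=(q^{-b_{ij}}z-y)F_j(y)F_i(z),
\end{aligned}\label{equad}\\
[E_i(z),F_j(y)]=\frac{\delta_{ij}}{(q_i-q_i^{-1})zy}\Big(\delta\Big(\frac{z}{cy}\Big)\Psi_i(y)-\delta\Big(\frac zy\Big)\Phi_i(y)\Big).\label{eef}
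\end{gather}

Let $U_A\subset U$ be Lusztig's form \cite{lus}. It is generated by the $K_i^{\pm1}$ and the divided powers of the $E_{i,n}$ and $F_{i,n}$, and it contains the coefficients of $P_i(z)$ and $z^{-H_{i,0}}Q_i(z)$ (see \cite{cp,bcp,bn}). The {\em vacuum module} is the $U$-module generated by a vector $\vac$ of weight zero, subject to $E_{i,n}\vac=F_{i,n}\vac=H_{i,n}\vac=0$ for $n\ge0$. Set $W=U_A\vac$, so that the vacuum module is $W_\K$.

Let $U^+$ and $U^-$ be the subalgebras generated by the $E_{i,n}$ and by the $F_{i,n}$, respectively. Let $U^\pm_{\ge k}$ be generated by those with $n\ge k$. The matrix $(\kappa_{ij}(n))$ is invertible over $\K$. Hence for $n\ne0$ there is a linear combination $Z_{j,n}$ of the $H_{i,n}$ with
\begin{equation}\label{ez}
[Z_{j,n},E_i(z)]=\delta_{ij}z^nE_i(z),\qquad [Z_{j,n},F_i(z)]=-\delta_{ij}c^{\max(n,0)}z^nF_i(z).
\end{equation}
An element $u\in U^+$ of given weight is a sum of terms $\Res_z\varphi(z)E_{i_1}(z_1)\cdots E_{i_n}(z_n)$, with $\varphi$ a Laurent polynomial. We call $i_a$ the {\em color} of $z_a$, and $n$ the {\em length} of $u$. If a Laurent polynomial $f$ is symmetric in the variables of each color, we define $f*u$ by replacing $\varphi$ with $f\varphi$. This is well defined, because power sums act through (\ref{ez}). The same applies to $U^-$. Multiplication by $z_1\cdots z_n$ is the automorphism $\sigma$ of $U^\pm$ which raises every mode by one.

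\begin{lem}\label{lsym}
Suppose that $f$ has coefficients in $A$.

a) If $u$ is a product of divided powers of generators of $U^\pm$, then $f*u$ is an $A$-linear combination of such products.

b) If $u\in U_A\cap U^\pm$, then $f*u\in U_A$.
\end{lem}

\begin{proof}
a) It suffices to treat $u=E_{i,k}^{(n)}$; for $F$ one inverts $q$. Consider the map
$$\varphi\mapsto\sum_{\pi\in S_n}\pi\Big(\varphi\prod_{a<b}\frac{z_a-q_i^{-2}z_b}{z_a-z_b}\Big).$$
It commutes with multiplication by $f$, and it kills the relations (\ref{equad}). Modulo these relations, every monomial is a combination of monomials $z^\lambda$ with $\lambda_1\ge\cdots\ge\lambda_n$. Let $m_k$ be the multiplicity of $k$ in $\lambda$. Then $z^\lambda/\prod_k[m_k]_i!$ represents a product of divided powers, and its image is a power of $q$ times the Hall--Littlewood polynomial $P_\lambda(z;q_i^{-2})$. These polynomials form an $A$-basis of the symmetric Laurent polynomials \cite[III.1--2]{mac}. Hence the relations span the kernel of the map, and a) follows.

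b) Conjugation by $\exp(-\sum_{n>0}Z_{j,\pm n}s^n/n)$ multiplies $E_j(z)$ by $1-sz^{\pm1}$, multiplies $F_j(z)$ by $(1-scz)^{-1}$ or $(1-s/z)^{-1}$, and fixes the $K_i$ and the currents of other colors. By a), it sends the generators of $U_A$, and therefore all of $U_A$, into $U_A[[s]]$. Thus b) holds for the elementary (or complete) symmetric polynomials in the variables of one color, and in their inverses. These generate all $f$.
\end{proof}

Let $\cM$ be the set of monomials in the $P_{i,n}$ with $n\ge1$. We use the integral PBW theorem in the following form.

\begin{prop}[\cite{beck1,beck2,bcp,bn}]\label{ppbw}
There are sets $\{1\}=B_0^\pm\subset B_1^\pm\subset\cdots$ of homogeneous elements of $U_A\cap U^\pm$, with unions $B^+\ni E_{i,-1}$ and $B^-\ni F_{i,-1}$, such that:

a) $B_N^\pm$ has finitely many elements of each length, and $U^\pm_{\ge-N}=\sum_{b\in B_N^\pm}b\,U^\pm_{\ge0}$;

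b) the vectors $b^+\mu b^-\vac$, for $b^\pm\in B^\pm$ and $\mu\in\cM$, form an $A$-basis of $W$. In particular, $W$ has the character of $V_{\hat\g}(\ell,0)$.
\end{prop}

We indicate how this is read off from the references. Take Beck's convex order for the translation by $\rho^\vee$, with a reduced expression that begins with one for the longest element of the finite Weyl group. The integral span of the PBW monomials does not depend on the reduced expression \cite[41.1.4]{lus}. By \cite[Theorem 2]{bcp}, and by \cite[Section 3]{bn} in general, the PBW monomials form an $A$-basis of the Drinfeld--Jimbo negative half. The root vectors of $\g$ stand on the right, and discarding them gives b). Here $B_N^\pm$ consists of the ordered monomials in divided powers of the root vectors for $\pm\beta-n\delta$, where $\beta>0$ and $1\le n\le N\hgt\beta$, with their factors $K_i^{\pm1}$ removed. The braid operator of the translation acts on $U^\pm$ as $\sigma^{\mp1}$, up to scalars on the generators. The shifted root vectors, indexed by pairs $(\beta,n)$ with $n\in\Z$, give an ordered monomial basis of $U^\pm$. In this basis the factors with $n\ge k\hgt\beta$ stand on the right, and their monomials span $U^\pm_{\ge k}$. This is a).

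For $\tau=(\mu,b^+,b^-)\in\cM\times B^+\times B^-$, set $v_\tau=\mu b^+b^-\vac$. Let $|\tau|$ be the sum of the lengths of $b^+$ and $b^-$. Let $W^{(n)}$ be the $\K$-span of the vectors $\mu u\vac$, where $\mu\in\cM$ and $u$ is a product of at most $n$ modes $E_{i,k},F_{i,k}$.

\begin{lem}\label{lbasis}
The $v_\tau$ form an $A$-basis of $W$, and those with $|\tau|\le n$ span $W^{(n)}$.
\end{lem}

\begin{proof}
A commutator (\ref{eef}) shortens a product, since $\Phi_i$ can be moved to the left and $\Psi_i$ onto $\vac$. Together with Proposition \ref{ppbw} a), this shows that the $v_\tau$ with $|\tau|\le n$ span $W^{(n)}$. By counting in each degree, the $v_\tau$ form a $\K$-basis of $W_\K$. By (\ref{ecartan}) and the same reduction, $b^+\mu b^-\vac-v_\tau$ is a combination of vectors $v_{\tau'}$ for which $(|\tau'|,\deg\mu')$ is lexicographically smaller than $(|\tau|,\deg\mu)$. So the matrix expressing the $v_\tau$ in the basis of Proposition \ref{ppbw} b) is unitriangular. Its entries lie in $A$, because $v_\tau\in W$.
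\end{proof}

\section{Composite fields and the state-field correspondence}

In this section we define composite fields and we determine a basis for them. By a {\em field} we mean a family of elements $a(t)\in\Hom(M,M((t)))$, one for each positive energy $U$-module $M$. A field is {\em integral} if, on the vectors of any given weight and degree, its coefficients act as elements of $U_A$.

\begin{de}
A {\em word} $w$ of {\em length} $n$ consists of currents $X_1(z_1),\dots,X_n(z_n)$, each equal to some $E_i$ or $F_i$, together with {\em Cartan variables} $y_1,\dots,y_k$. Each $y_s$ has a color $i_s\in I$ and a sign $\epsilon_s=\pm1$, and we require that the signs of each color sum to zero. Set
$$\Theta_w=\prod_sP_{i_s}(y_s)^{\epsilon_s}\cdot X_1(z_1)\cdots X_n(z_n)\cdot T_w\cdot\prod_sQ_{i_s}(y_s)^{\epsilon_s},\qquad T_w=\prod_{i}\prod_{X_a=F_i}\Psi_i(z_a)^{-1}.$$
\end{de}

Let $\Delta_w$ be the product over $a<b$ of the following factors: $z_a-q^{b_{ij}}z_b$ for $E_i,E_j$; $z_a-q^{-b_{ij}}z_b$ for $F_i,F_j$; and $(z-z')(z-cz')$ for $E_i(z),F_j(z')$ in either order. Set $\Xi_w=\Delta_w\Theta_w$. By (\ref{equad}) and (\ref{eef}), reordering the currents changes $\Xi_w$ only by a sign. Consequently $\Xi_w$ is regular, and $\Xi_w\vac$ is a power series.

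A {\em jet} in a set of variables is a $\K[t^{\pm1}]$-linear combination of operations of the following kind: apply partial derivatives, and then substitute an element of $\Gamma t$ for each variable.

\begin{de}
Let $V_n$ be the span of the fields $J\Xi_w$, where $w$ has length at most $n$ and $J$ is a jet in the variables of $w$. The elements of $V=\bigcup_nV_n$ are called {\em composite fields}. Set
$$\cV=\{a\in V\mid a(t)\vac\in W[[t]]\}.$$
\end{de}

Fix a sequence $\gamma_0=1,\gamma_1,\gamma_2,\dots$ in which every element of $\Gamma$ occurs infinitely often. Set $p_N(z)=\prod_{j<N}(z-\gamma_jt)$. Every $q$-polynomial in $z,t$ divides some $p_N$.

We first deal with the Cartan variables. Define commuting operators on fields by
$$\cD_i(y)a(t)=P_i(y)P_i(t)^{-1}a(t)Q_i(y)Q_i(t)^{-1},\qquad \xi_{i,n}=\oint\frac{\cD_i(y)}{p_{n+1}(y)}\,dy.$$
The operators $\xi_{i,n}$ and $\cD_i(\gamma t)^{\pm1}$ preserve each $V_n$, and they preserve integrality. Let $\cK$ be the $\K[t^{\pm1}]$-algebra they generate. We have $\xi_{i,0}=1$, and Newton's interpolation formula gives $\cD_i(y)\equiv\sum_{n\le N}\xi_{i,n}p_n(y)$ modulo $p_{N+1}(y)$. Hence $\cK$ contains all jets of $\cD_i(y)^{\pm1}$. Since the signs in a word sum to zero, $V_n$ is generated over $\cK$ by the $J\Xi_w$ for which $w$ has no Cartan variables.

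For $\mu\in\cM$, let $\mu(\xi)$ be obtained by replacing $P_{i,n}$ with $\xi_{i,n}$. Set $\omega_N=\prod_i\prod_{j\le N}\cD_i(\gamma_jt)^N$, a polynomial of degree at most $|I|N(N+1)$ in the $\xi_{i,n}$ with $n\le N$. Let $\cM_N$ consist of the products of at most $|I|N(N+1)+N$ elements $P_{i,n}$ with $1\le n\le N$. Then the spaces
\begin{equation}\label{ekn}
\cK_N=\sum_{\mu\in\cM_N}\K[t^{\pm1}]\,\omega_N^{-1}\mu(\xi)
\end{equation}
increase with $N$, and their union is $\cK$.

We next deal with the currents. Let $w$ be a word without Cartan variables in which the $E$'s precede the $F$'s. Let $\varphi$ be a product of a Laurent polynomial in the $E$-variables and one in the $F$-variables, so that $\Res_z\varphi X_1(z_1)\cdots X_n(z_n)=u^+u^-$ with $u^\pm\in U^\pm$. Set
$$\langle u^+,u^-\rangle_N=\oint\frac{\varphi\,\Theta_w}{p_N(z_1)\cdots p_N(z_n)}\,dz,$$
where the integrals are taken in the order $z_1,\dots,z_n$. By Lemma \ref{ljet} a), this field lies in $V_n$.

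\begin{lem}\label{lint}
The field $\langle u^+,u^-\rangle_N$ depends only on $u^+$ and $u^-$, and is bilinear in them. It is integral if $u^\pm\in U_A$. If $u^\pm\in U^\pm_{\ge0}$, then $\langle u^+,u^-\rangle_N\vac$ is a power series in $t$ with constant term $(\sigma^{-N}u^+)(\sigma^{-N}u^-)\vac$.
\end{lem}

\begin{proof}
Let $m$ be a homogeneous vector. Take a sufficiently divisible $q$-polynomial $\pi(z,t)$ and a large integer $e$, and set $\chi(z)=(1-\pi(z,t)/\pi(0,t))^e\in A[z,t^{\pm1}]$. Then $\chi\equiv1$ modulo $\pi$, and $z^e$ divides $\chi$. By Lemma \ref{ljet} b),
\begin{equation}\label{ecut}
\langle u^+,u^-\rangle_Nm=\Res_z\,\varphi\,X_1(z_1)\cdots X_n(z_n)\Big(\prod_a\iota_{z_a,t}\frac{\chi(z_a)}{p_N(z_a)}\Big)T_wm.
\end{equation}
The expression to the right of the currents is symmetric in the variables attached to equal currents. Hence the coefficient of each power of $t$ in (\ref{ecut}) is a finite sum of terms $(f^+*u^+)(f^-*u^-)u^0m$, where $f^\pm$ have coefficients in $A$ and $u^0\in U_A$. This proves the first assertion and, by Lemma \ref{lsym}, the second. If $\varphi$ is a polynomial and $m=\vac$, we may take $\chi=1$. The last assertion follows, since $p_N(z)=z^N$ at $t=0$.
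\end{proof}

\begin{example}
A direct computation of residues gives
$$\langle E_{i,0}^{(2)},1\rangle_1=\frac1{[2]_i}\Big(\frac{z_1-q_i^2z_2}{z_1-z_2}E_i(z_1)E_i(z_2)\Big)\Big|_{z_1=q_i^2t,\ z_2=t}.$$
This field is integral, and it creates $E_{i,-1}^{(2)}\vac$.
\end{example}

Extend $\langle\cdot,\cdot\rangle_N$ linearly in $t$. Let $I_N^+$ be the left ideal of $U^+_{\ge0}[t]$ generated by the elements $\Res_zz^kp_N(z)E_i(z)$ with $k\ge0$. Define $I_N^-$ in the same way with $F_i$.

\begin{lem}\label{llower}
Let $u^\pm\in U^\pm_{\ge0}[t]$ have total length $n$. If $u^+\in I_N^+$ or $u^-\in I_N^-$, then $\langle u^+,u^-\rangle_N\in V_{n-1}$.
\end{lem}

\begin{proof}
We use (\ref{ecut}). If $u^-\in I_N^-$, we may assume that $p_N(z_n)$ divides $\varphi$. For large $e$ only modes of $X_n$ which kill the coefficients of $T_wm$ occur, so the field is zero.

If $u^+\in I_N^+$, we may assume that $p_N(z_k)$ divides $\varphi$, where $X_k=E_i$ is the last $E$. Move $E_i(z_k)$ to the right. The term in which it reaches $T_wm$ vanishes as before. Every other term contains a commutator $[E_i(z_k),F_i(z_b)]$. By (\ref{eef}), $\Res_{z_k}$ turns this into two terms.

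In the first, $z_k=cz_b$ and $\Psi_i(z_b)$ replaces $F_i(z_b)$. We move $\Psi_i(z_b)$ to the right, where it cancels a factor of $T_w$. In the second, $z_k=z_b$ and $\Phi_i(z_b)$ replaces $F_i(z_b)$. We move $\Phi_i(z_b)$ to the left. Together with the factor $\Psi_i(z_b)^{-1}$ of $T_w$ it gives, up to a power of $q$, two Cartan variables of opposite signs, specialized to $q_i^{-1}z_b$ and $q_iz_b$.

The scalar factors produced by these moves are expanded according to $\iota=\iota_{z_1,\dots,z_n,t}$. Thus both terms have the form
$$\Res_z\,\iota(G)\Big(\prod_{a\ne k}\chi_a(z_a)\Big)z_b^{-1}\Xi_{w'}m.$$
Here $w'$ has length $n-2$, its Cartan variables (if any) are specialized as above, $G\in\cO_\K(z,t)$ is independent of $\chi$ and $m$, and each $\chi_a(z)$ is one of $\chi(z)$, $\chi(z)^2$, $\chi(z)\chi(cz)$. If $\pi$ is sufficiently divisible and $e$ is large, Lemma \ref{ljet} b) identifies this expression with $\oint Gz_b^{-1}\Xi_{w'}m\,dz$. By Lemma \ref{ljet} a) and the chain rule, this is a jet of $\Xi_{w'}$ applied to $m$.
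\end{proof}

We can now prove the state-field correspondence.

\begin{thm}\label{tfree}
The map $a\mapsto a(t)\vac$ is injective on $V$. The $A[t]$-module $\cV$ is free, with a homogeneous basis $\{x_\tau\}$ such that $x_\tau(t)\vac\in v_\tau+tW[[t]]$. This is also a $\K[t^{\pm1}]$-basis of $V$, and every element of $\cV$ is integral. In particular,
$$\cV/t\cV\simeq W.$$
\end{thm}

\begin{proof}
For $\tau=(\mu,b^+,b^-)$ in $\mathcal T_N=\cM_N\times B_N^+\times B_N^-$, set
\begin{equation}\label{ebasis}
x_{\tau,N}=\omega_N^{-1}\mu(\xi)\langle\sigma^Nb^+,\sigma^Nb^-\rangle_N\in V_{|\tau|}.
\end{equation}
This field is homogeneous, and it is integral by Lemmas \ref{lsym} and \ref{lint}. On $a(t)\vac$, the operators $\xi_{i,n}$ and $\omega_N$ act as multiplication by power series with constant terms $P_{i,n}$ and $1$. Hence $x_{\tau,N}(t)\vac\in v_\tau+tW[[t]]$.

Fix $n$. Let $\bar V_N\subset V_n/V_{n-1}$ be the $\K[t^{\pm1}]$-span of the finitely many $x_{\tau,N}$ with $|\tau|=n$. We claim that the $\bar V_N$ increase and exhaust $V_n/V_{n-1}$.

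The graded $\K[t]$-module $U^\pm_{\ge0}[t]/I_N^\pm$ lives in nonpositive degrees. By Proposition \ref{ppbw} a), its reduction modulo $t$ is spanned by $\sigma^NB_N^\pm$. By the graded Nakayama lemma, $\sigma^NB_N^\pm$ generates it. In view of Lemma \ref{llower}, $\bar V_N$ is therefore spanned by the images of all the spaces $\cK_N\langle u^+,u^-\rangle_N$, with $u^\pm\in U^\pm_{\ge0}$ of total length $n$. Since $1/p_N=(z-\gamma_Nt)/p_{N+1}$, we get $\bar V_N\subset\bar V_{N+1}$.

For exhaustion, consider $J\Xi_w$, where $w$ has length $n$ and no Cartan variables. We may order $w$ with the $E$'s first. By Lemma \ref{ljet} a), for large $N$ we have $J\Xi_w=\oint\varphi\Delta_w\Theta_w/\prod_ap_N(z_a)\,dz$ with $\varphi\in\K[z,t^{\pm1}]$. This is a combination of fields $\langle u^+,u^-\rangle_N$ of the above kind. As the spaces (\ref{ekn}) exhaust $\cK$, the claim follows.

Evaluation on $\vac$ induces a map $V_n/V_{n-1}\to(W^{(n)}/W^{(n-1)})((t))$. By Lemmas \ref{lbasis} and \ref{llift} a), it sends the spanning set of $\bar V_N$ to a linearly independent set. So it is injective on each $\bar V_N$. Hence it is injective, and so is evaluation on $V$.

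Now set $x_\tau=x_{\tau,N}$ for the least $N$ with $\tau\in\mathcal T_N$. The $x_\tau$ with $\tau\in\mathcal T_N$ and $|\tau|=n$ lie in $\bar V_N$, and they form a basis of it by Lemma \ref{llift} b). Thus all the $x_\tau$ together form a basis of $V$. By Lemma \ref{llift} a), their $A[t]$-span is $\cV$.
\end{proof}

\section{The braiding and the main theorem}

In this section we construct the operator $\cS$, we verify the axioms of a $q$-vertex algebra, and we compute the classical limit.

Write $(c-1)/(q_i-q_i^{-1})=\sum_{\gamma\in\Gamma}m_{i,\gamma}\gamma$ with $m_{i,\gamma}\in\Z$. To a word $w$ and a color $i$ we attach the formal sum of points
$$D_i(w)=\sum_{X_a=E_i}[z_a]-\sum_{X_a=F_i}[cz_a]+\sum_{i_s=i}\epsilon_s\sum_\gamma m_{i,\gamma}[\gamma y_s].$$
Its total multiplicity is the coefficient of $\alpha_i$ in the weight of $\Theta_w$. Products over $D_i(w)$ are taken with multiplicities.

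\begin{lem}\label{lexch}
For words $w,w'$ in disjoint sets of variables, we have $\Xi_{w'}\Xi_w\sim s_{w,w'}\Xi_w\Xi_{w'}$, where
$$s_{w,w'}=\prod_{i,j}\ \prod_{x\in D_i(w)}\ \prod_{u\in D_j(w')}g_{ij}(u/x).$$
\end{lem}

\begin{proof}
Group the factors of $\Theta_w$ by variable into $e_i=E_i$, $f_i=F_i\Psi_i^{-1}$ and $k_i^{\pm1}=P_i^{\pm1}Q_i^{\pm1}$. We have $g_{ij}(1/v)=g_{ij}(v)^{-1}$ and $\theta_{ij}(v)=(-v)^{a_{ij}}\theta_{ij}(1/v)$, and $\eta_{ij}(1/v)/\eta_{ij}(cv)$ is a constant times a power of $v$. Put $v=u/x$. By (\ref{ecartan})--(\ref{eef}), moving the first series to the right of the second produces these factors:
$$\begin{array}{ll@{\qquad}ll}
e_j(u),e_i(x):&g_{ij}(v),&k_j(u),e_i(x):&(-x/c)^{a_{ji}}\theta_{ji}(cv)/\theta_{ji}(v),\\
f_j(u),f_i(x):&g_{ij}(v),&k_j(u),f_i(x):&(-x)^{-a_{ji}}\theta_{ji}(v/c)/\theta_{ji}(v),\\
e_j(u),f_i(x):&g_{ij}(v/c)^{-1},&k_j(u),k_i(x):&\eta_{ij}(1/v)/\eta_{ij}(v).
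\end{array}$$
Taking logarithms, we find that up to constants
$$\frac{\theta_{ji}(cv)}{\theta_{ji}(v)}=\prod_\gamma g_{ij}(\gamma v)^{m_{j,\gamma}},\qquad
\frac{\eta_{ij}(cv)}{\eta_{ij}(v)}=\prod_{\gamma,\gamma'}g_{ij}(\gamma v/\gamma')^{m_{j,\gamma}m_{i,\gamma'}}.$$
All the extra constants and monomials cancel, because the signs of each color sum to zero in both words.
\end{proof}

Let $J$ and $J'$ be jets for $w$ and $w'$, written in the variables $t_1$ and $t_2$. Each zero or pole of $s_{w,w'}$ involves one variable from each word. So the Leibniz rule gives a finite sum
$$(J\otimes J')\circ s_{w,w'}=\sum_kh_k\,J_k\otimes J'_k,\qquad h_k\in\cO_\K(t_1,t_2).$$
We wish to define
\begin{equation}\label{eS}
\cS(t_1,t_2)(J\Xi_w\otimes J'\Xi_{w'})=\sum_kh_k\,J_k\Xi_w\otimes J'_k\Xi_{w'}.
\end{equation}
Here $V\otimes_\K V$ is regarded as a $\K[t_1^{\pm1},t_2^{\pm1}]$-module, and is localized at the $q$-polynomials.

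\begin{prop}\label{pS}
The operator (\ref{eS}) is well defined. It maps $\cV\otimes\cV$ into $\cO_A(t_1,t_2)(\cV\otimes\cV)$, and it is the identity modulo $q-1$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the tensor product, over the colors, of rings of symmetric functions with coefficients in $A$. We evaluate $f\in\Lambda$ on $D(w)=(D_i(w))_i$, power sums being additive in the points. Let $f\mapsto\hat f$ be the homomorphism into $U$ that sends the $n$-th power sum of color $j$ to $Z_{j,n}$. By (\ref{ez}) and (\ref{ecartan}), $[Z_{j,n},\Theta_w]=\sum_{x\in D_j(w)}x^n\,\Theta_w$ for $n>0$. Hence
$$\hat f\,\Theta_w\vac=f(D(w))\,\Theta_w\vac.$$
As $W$ is spanned by products of divided powers applied to $\vac$, Lemma \ref{lsym} a) gives $\hat fW\subset W$.

Let $a,b\in V$ have weights $\alpha,\beta$, and write them as sums of jets of words of these weights. Since $g_{ij}(v)=q^{-b_{ij}}(1-q^{b_{ij}}v)/(1-q^{-b_{ij}}v)$, the Cauchy identity expands $s_{w,w'}$ in powers of the ratios $u/x$ as
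$$q^{-(\alpha,\beta)}\sum_k\phi_k(D(w)^{-1})\,f'_k(D(w')).$$
Here $\phi_k,f'_k\in\Lambda$ are homogeneous and independent of the words, their degrees tend to infinity, and $D(w)^{-1}$ is obtained by inverting the points. Under the finitely many jets in question we may replace $x^{-1}$ with the polynomial $\chi(x)/x$, where $\chi$ is as in Lemma \ref{lint} and $e\ge2$. This polynomial has no constant term, so the replacement turns $\phi_k(D(w)^{-1})$ into $f_k(D(w))$ for some $f_k\in\Lambda[t_1^{\pm1}]$. Therefore
\begin{equation}\label{eSvac}
\iota_{t_1,t_2}\big(\cS(a\otimes b)\big)(\vac\otimes\vac)=q^{-(\alpha,\beta)}\sum_k\hat f_k\,a(t_1)\vac\otimes\hat f'_k\,b(t_2)\vac.
\end{equation}
The right side vanishes if $a=0$ or $b=0$. So $\cS$ is well defined, by Theorem \ref{tfree}.

Let $a,b\in\cV$, and choose a $q$-polynomial $p$ with $p\,\cS(a\otimes b)\in V\otimes V$. The right side of (\ref{eSvac}) lies in $(W\otimes W)((t_1))[[t_2]]$. By Lemma \ref{llift} a), the coordinates of $p\,\cS(a\otimes b)$ in the basis $x_\tau\otimes x_{\tau'}$ lie in $A[t_1^{\pm1},t_2]$. Expanding in powers of $x/u$ instead shows that they lie in $A[t_1,t_2^{\pm1}]$. Hence they lie in $A[t_1,t_2]$. Finally, the Cauchy expansion is $1$ modulo $q-1$, which gives the last assertion.
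\end{proof}

\begin{prop}\label{paxioms}
The composite fields and $\cS$ satisfy (V2)--(V4) over $\K$, with $V$ in place of $W[t]$, on every positive energy module. If $a,b\in\cV$ and $f\in\cO_A(z,t)$, then $a[f]b\in\cV$ and
\begin{equation}\label{eprodvac}
(a[f]b)(t)\vac=\Res_z\iota_{z,t}(f)\,a(z)b(t)\vac.
\end{equation}
\end{prop}

\begin{proof}
Let $a=J\Xi_w$ and $b=J'\Xi_{w'}$, and let $ww'$ be the concatenated word. By (\ref{ecartan}), $\Xi_w\Xi_{w'}\sim\rho\,\Xi_{ww'}$. Here $\rho$ is a Laurent monomial times a ratio of $q$-polynomials, each factor of which involves one variable from each word. Hence
$$a(z)b(t)\sim(J_z\otimes J'_t)(\rho\,\Xi_{ww'})$$
is $q$-rational, where the subscripts show the variables in which the jets are written. Applying the jets to Lemma \ref{lexch} gives (V2). The residues of $f\cdot(J_z\otimes J'_t)(\rho\,\Xi_{ww'})$ at the points $z\in\Gamma t$ are jets of $\Xi_{ww'}$, which gives (V3).

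By (\ref{eS}), $\cS$ acts by inserting the scalar $s_{w,w'}$ under the jets. This scalar is $1$ for the empty word, so $\cS$ fixes $1\otimes b$. Unitarity follows from $s_{w,w'}s_{w',w}=1$. The Yang--Baxter equation holds because scalars commute. The last identity of (V4) follows from the above formula for $a[f]b$ and from $s_{ww',w''}=s_{w,w''}s_{w',w''}$.

Now let $a,b\in\cV$. For a suitable $q$-polynomial $p$, the series $p\,a(z)b(t)\vac$ lies in $W((z,t))$ and has no negative powers of $t$. By (V2) and Proposition \ref{pS}, it is an $A[z,t]$-combination of series $b_k(t)a_k(z)\vac$ with $a_k,b_k\in\cV$. So it has no negative powers of $z$ either. Now (\ref{eoint}) gives (\ref{eprodvac}), and shows that $(a[f]b)(t)\vac\in W[[t]]$.
\end{proof}

We come to the main result. We regard $V_{\hat\g}(\ell,0)$ as a vertex algebra over $\Q$, with vertex operator map $Y_0$. Its Garland form \cite{gar} is the $\Z$-span $W_\Z$ of the products of divided powers of the $e_i(n)$ and $f_i(n)$ applied to $\vac$. By Proposition \ref{ppbw}, $W/(q-1)W=W_\Z$.

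\begin{thm}\label{tmain}
Let $\g$ be a finite-dimensional simple Lie algebra and let $\ell\in\Z$. Lusztig's form $W$ of the vacuum module of level $\ell$ carries the structure of a $q$-vertex algebra over $\Z[q,q^{-1}]$ with the following properties.

a) $Y$ is a graded isomorphism from $W[t]$ onto $\cV$, and
$$Y(E_{i,-1}\vac,z)=E_i(z),\quad Y(F_{i,-1}\vac,z)=F_i(z)\Psi_i(z)^{-1},\quad Y(H_{i,-1}\vac,z)=H_i(z).$$

b) At $q=1$, $\cS$ is the identity and $Y$ is the restriction of $Y_0$ to $W_\Z$.

c) For every commutative $A$-algebra $R$, every positive energy module for $R\otimes_AU_A$ is a $W_R$-module.
\end{thm}

\begin{proof}
The identity field and the three fields in a) lie in $\cV$; the last of them is $\partial_y\cD_i(y)1$ at $y=t$. They create basis vectors $v_\tau$, so by Lemma \ref{llift} b) we may use them in place of the corresponding $x_\tau$. Set $Y(v_\tau,z)=x_\tau(z)$. By Theorem \ref{tfree} and Propositions \ref{pS} and \ref{paxioms}, this makes $W$ a $q$-vertex algebra satisfying a).

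Let $\cV_1$ be the space of fields on $W_\Z$ obtained by reducing $\cV$ modulo $q-1$. We claim that $\cV_1=Y_0(W_\Z[t])$. Consider the field (\ref{ebasis}). The elements $\sigma^Nb^\pm$ are combinations of monomials in the generators of $U^\pm$, with coefficients regular at $q=1$. Indeed, by the PBW basis this is so modulo $q-1$ in $U^\pm_{\ge0}$, and Nakayama's lemma applies in each weight and degree. Moreover $\Psi_i\equiv1$ modulo $q-1$. Hence $\langle\sigma^Nb^+,\sigma^Nb^-\rangle_N$ reduces to a $\Q[t^{\pm1}]$-combination of iterated residue products of the currents $e_i(z),f_i(z)$.

The operator $\omega_N$ reduces to $1$, and $\xi_{i,n}$ reduces to the $n$-th Taylor coefficient of $\cD_i(y)$ at $y=t$. As $\partial_y\cD_i(y)a(t)={:}H_i(y)\,\cD_i(y)a(t){:}$, this coefficient is a polynomial in the operators $a(t)\mapsto{:}\partial^kh_i(t)\,a(t){:}$. Thus $\cV_1\subset Y_0(V_{\hat\g}(\ell,0)[t^{\pm1}])$. Conversely, $\Q\otimes\cV_1$ contains $1$, $e_i(t)$ and $f_i(t)$, and it is closed under residue products by (V3). So it contains every $Y_0(v,t)$.

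Let $T$ be the translation operator. Conjugation by $e^{tT}$ sends $e_i(n)$ to the sum of commuting terms $\sum_k\binom nk(-t)^ke_i(n-k)$, and similarly for $f_i(n)$. Hence $Y_0(v,t)\vac=e^{tT}v\in W_\Z[[t]]$ for $v\in W_\Z$. Applying Lemma \ref{llift} a) over $\Z$ to the two bases proves the claim.

Consequently there is a graded $\Z[t]$-automorphism $\psi$ of $W_\Z[t]$ such that $Y\circ\psi$ reduces to $Y_0$. It is the identity modulo $t$, and it fixes $\vac$ and the vectors in a). Let $\psi$ act on $W[t]$ by the same matrix in the basis $\{v_\tau\}$, replace $Y$ with $Y\circ\psi$, and transport $\cS$ accordingly. Then a) and b) both hold.

For c), let $M$ be a positive energy module over $R$, and let $m\in M$ be a weight vector of degree $n$. Take the Drinfeld--Jimbo positive half of $U_A$ modulo its elements of degree less than $-n$, give its generator the weight and degree of $m$, and induce to $U_A$. By the triangular decomposition \cite{lus}, we obtain an $A$-free positive energy module, whose extension to $R$ maps onto the submodule generated by $m$. Thus $M$ is a quotient of $\tilde M_R$, with $\tilde M$ an $A$-free positive energy module. Axioms (V2) and (V3) hold on $\tilde M_\K$. Since the fields in $\cV$ are integral, they preserve $\tilde M$ and every submodule of $\tilde M_R$. Hence they act on $M$, and the axioms hold there.
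\end{proof}

Combining this with Proposition \ref{pli}, we obtain:

\begin{coro}\label{cmain}
Let $\F$ be a field of characteristic zero, and give $q$ any nonzero value in $\F$. Then $\F((t))\otimes W_\F$ is a quantum vertex $\F((t))$-algebra. Every positive energy module of level $\ell$ for Lusztig's quantum affine algebra over $\F$ is a quasi module of type zero for it. For $q=1$ this algebra is $\F((t))\otimes V_{\hat\g}(\ell,0)$.
\end{coro}

\begin{rem}
The shifted poles in Definition \ref{dqva} cannot be avoided. If $q_i^4\ne1$, then $E_i(z_1)E_i(z_2)\vac$ has a pole at $z_1=q_i^2z_2$, because $E_{i,-1}^2\vac\ne0$. In a nonlocal vertex algebra, products of vertex operators have poles only at $z_1=z_2$. So $E_i(z)$ is not a vertex operator of any nonlocal vertex algebra structure on $W_\F$.
\end{rem}

\section{Integrable vacuum modules}

In this section we assume that $\ell\ge1$, and we set $R=\Q[q,q^{-1}]$. Let $L_\K$ be the irreducible quotient of $W_\K$, and let $L$ be the image of $W_R$ in it. Each graded piece of $L$ is free of finite rank over $R$, and $L/(q-1)L=L_{\hat\g}(\ell,0)$ (see \cite{lus}). For $\ell=1$ and $\g$ simply laced, $L_\K$ is the basic representation of \cite{fj}.

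We need a theorem of Ding and Miwa \cite{dm}. On an integrable highest weight $U_q(\widehat{\mathfrak{sl}}_2)$-module of level $\ell$, the regular series
\begin{equation}\label{edm}
\prod_{a<b}\frac{z_a-q^2z_b}{z_a-z_b}\;E(z_1)\cdots E(z_{\ell+1})
\end{equation}
vanishes at $z_a=q^{2a}t$. Fix a long simple root $\alpha_i$, and let $\zeta(t)$ be the field given by this specialization, with $E_i,q_i$ in place of $E,q$. Over the copy of $U_{q_i}(\widehat{\mathfrak{sl}}_2)$ attached to $i$, $L_\K$ is a direct sum of such modules. Hence $\zeta$ vanishes on $L_\K$. Clearly $\zeta\in\cV$, and $\zeta$ reduces to $e_i(t)^{\ell+1}$ at $q=1$.

\begin{thm}\label{tint}
The module $L$ carries the structure of a $q$-vertex algebra over $\Q[q,q^{-1}]$, whose vertex operators are composite fields and satisfy the formulas of Theorem \ref{tmain} a). At $q=1$ it is the vertex algebra $L_{\hat\g}(\ell,0)$. For any nonzero value of $q$ in a field $\F$ of characteristic zero, $\F((t))\otimes_RL$ is a quantum vertex $\F((t))$-algebra.
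\end{thm}

\begin{proof}
Let $\bar V\subset L_\K((t))$ be the image of $V$ under $a\mapsto\bar a=a(t)\vac$. Set $X=\bar V\cap L[[t]]$. This is a countable graded $R[t]$-module, and by Theorem \ref{tfree} evaluation at $t=0$ maps it onto $L$.

We first construct a basis of $X$. Call a finite family $\{x_v\}$ of homogeneous elements of $X$ {\em $d$-adapted} if the values $v=x_v(0)$ form a basis of the part of $L$ of degree less than $d$. Such a family extends to a $d'$-adapted one for each $d'>d$. We show that the extension can be chosen so that its span contains a given element $x\in X$, homogeneous of degree $e$.

Write $x=\sum_nx_nt^{n-e}$ with $\deg x_n=n$. Subtracting a combination of the family, we may assume that $x_n=0$ for $n<d$. If $x\ne0$, we divide $x$ by the greatest common divisor of its coordinates; the result still lies in $X$. Since $R$ is a principal ideal domain, the coordinates of the $x_n$ with $n<d'$ then generate $R$ for some $d'$. Extend the family arbitrarily to a $d'$-adapted one. Then
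$$x=\sum_vr_vt^{\deg v-e}x_v+t^{d'-e}x',$$
where $v$ runs over the new members, $x'\in X$ has degree $d'$, and $\sum r_vs_v=1$ for some $s_v\in R$. Replacing each new $x_v$ with $x_v+s_vt^{d'-\deg v}x'$ absorbs the last term, as required. Enumerating the homogeneous elements of $X$, we obtain an $R[t]$-basis of $X$ that lifts a basis of $L$. We may begin with the identity field and the fields of Theorem \ref{tmain} a).

The operators $\hat f$ preserve $L$. By (\ref{eSvac}), $\cS$ therefore descends to $V\otimes\bar V$ and to $\bar V\otimes\bar V$. The proof of Proposition \ref{pS} shows that it preserves the $\cO_R(t_1,t_2)$-spans of $\cV\otimes X$ and of $X\otimes X$.

Next we show that $X$ acts on $L$. For $a\in V$ and $v\in W$, (V2) gives an identity in $L_\K$ of the form
$$p(z,t)\,a(t)Y(v,z)\vac=\sum_kh_k(z,t)Y(v_k,z)\,\bar a_k(t),$$
with $p$ a $q$-polynomial. The right side is zero if $\bar a=0$, and it has coefficients in $L$ if $\bar a\in X$. Multiply by $\iota_{t,z}(1/p)$ and set $z=0$. We find that $a(t)$ vanishes on $L_\K$ if $\bar a=0$, and that it preserves $L$ if $\bar a\in X$. So the basis of $X$ defines a map $Y$ on $L$ satisfying (V1). Axioms (V2)--(V4) descend from $V$, and $X$ is closed under the products $a[f]b$ by the argument that proved (\ref{eprodvac}).

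It remains to compute the classical limit. Let $R'$ be the localization of $R$ at $q=1$, and let $X'$ be the image of $R'\otimes\cV[t^{-1}]$ in $\bar V$. The kernel of the map onto $X'$ contains $\zeta$, and by (\ref{eprodvac}) it is stable under the operators $b\mapsto a[f]b$ for $a\in\cV$. By Theorem \ref{tmain} b), $X'/(q-1)X'$ is therefore the quotient of $V_{\hat\g}(\ell,0)[t^{\pm1}]$ by a $\hat\g$-stable submodule containing $e_i(-1)^{\ell+1}\vac$. This vector generates the maximal submodule of $V_{\hat\g}(\ell,0)$ (see \cite{fz}). So $X'/(q-1)X'$ is a quotient of $L_{\hat\g}(\ell,0)[t^{\pm1}]$.

Evaluation on $\vac$ is injective on $L_{\hat\g}(\ell,0)[t^{\pm1}]$, and hence on $X'/(q-1)X'$. Thus an element of $X'$ whose coefficients are all divisible by $q-1$ in $R'\otimes_RL$ lies in $(q-1)X'$. It follows that $X\subset X'$, so the fields in $X$ reduce to classical vertex operators. All of these occur, because $X$ contains the image of $\cV$. We now normalize $Y$ as in the proof of Theorem \ref{tmain}. The last assertion follows from Proposition \ref{pli}.
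\end{proof}

\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

Here we prove the two elementary lemmas used above. We write $z=(z_1,\dots,z_n)$, and $\oint dz$ denotes the iterated integral (\ref{eoint}), taken first in $z_1$ and last in $z_n$.

\begin{lem}\label{ljet}
Let $G\in\cO_\K(z,t)$, and let $\Xi$ range over $M((z))$ for $\K$-vector spaces $M$.

a) The map $\Xi\mapsto\oint G\,\Xi\,dz$ is a jet. Conversely, for large $N$, any given jet has the form $\Xi\mapsto\oint\varphi\,\Xi/\prod_ap_N(z_a)\,dz$ with $\varphi\in\K[z,t^{\pm1}]$.

b) There is a $q$-polynomial $\pi$ in two variables, depending only on $G$, with the following property. If $\chi_a\in\K[z_a,t^{\pm1}]$ is congruent to $1$ modulo $\pi(z_a,t)$, and $\chi_1\cdots\chi_n\Xi$ has no negative powers of $z_1,\dots,z_n$, then
$$\oint G\,\Xi\,dz=\Res_z\,\iota_{z_1,\dots,z_n,t}(G)\,\chi_1\cdots\chi_n\,\Xi.$$
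\end{lem}

\begin{proof}
a) The first integral is a finite sum of residues at points $z_1=\gamma z_b$ and $z_1=\gamma t$. Each residue is a combination of derivatives of $\Xi$ at that point, whose coefficients are Laurent polynomials divided by $q$-polynomials in the other variables. Induction gives the first assertion. For the second, a Taylor coefficient at a point of $(\Gamma t)^n$ is given by Cauchy's formula, whose denominator divides $\prod_ap_N(z_a)$ for large $N$.

b) A jet vanishes on all multiples of $\pi(z_a,t)$, for a suitable $\pi$. So we may replace $\Xi$ with $\chi_1\cdots\chi_n\Xi$. Then the term $\iota_0$ in (\ref{eoint}) contributes nothing to the first integral, and the resulting numerator has no negative powers of $z_2,\dots,z_n$. We conclude by induction.
\end{proof}

\begin{lem}\label{llift}
Let $R$ be an integral domain with fraction field $k$. Let $M$ be a graded free $R$-module with a homogeneous basis $\{v_\tau\}$, and let $x_\tau\in v_\tau+tM[[t]]$ be homogeneous.

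a) The $x_\tau$ are linearly independent over $k[t^{\pm1}]$, and a combination of them lies in $M[[t]]$ only if its coefficients lie in $R[t]$. Likewise, for two such families, a $k[t_1^{\pm1},t_2^{\pm1}]$-combination of the $x_\tau(t_1)\otimes x'_{\tau'}(t_2)$ lies in $(M\otimes M')((t_1))[[t_2]]$ only if its coefficients lie in $R[t_1^{\pm1},t_2]$.

b) Let $\mathcal T$ be a finite set of indices. Suppose that homogeneous elements $y_\tau\in v_\tau+tM[[t]]$, for $\tau\in\mathcal T$, lie in the $k[t^{\pm1}]$-span of $\{x_\tau\}_{\tau\in\mathcal T}$. Then the two families have the same $R[t]$-span.
\end{lem}

\begin{proof}
a) For independence, consider the lowest power of $t$ among the coefficients. For the other assertions, subtract all terms of the permitted form and consider the lowest remaining monomial, in the lexicographic order when there are two variables.

b) By a), the transition matrix has entries in $R[t]$ and is the identity modulo $t$. By homogeneity it is unitriangular when the indices are ordered by degree.
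\end{proof}

\end{document}
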